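\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[boxed,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\setlist{nosep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\J}{\mathcal{J}}
\newcommand{\hp}{\hat{p}}
\newcommand{\hw}{\hat{w}}
\newcommand{\hd}{\hat{d}}

\title{A Short Proof of Logarithmic Competitiveness\\ for Weighted Flow Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online preemptive scheduling on one machine with the objective of
weighted flow time. Let $P$, $D$ and $W$ be the ratios between the largest and
smallest processing time, density and weight. Azar and Touitou (FOCS 2018)
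proved that a competitive ratio of $O(\log P)$ is attainable, and more
generally $O(\log\min(P,D,W))$, with none of the parameters known beforehand.
We give a short, self-contained proof of the general bound. We keep the
framework of balancing bins, but change the score of a bin so that the arrival
of a job needs no case analysis. A single induction then handles all three
parameters.
\end{abstract}

\section{Introduction}

In the weighted flow time problem, jobs with processing times and weights are
revealed one after another to a machine that may preempt. Every unfinished job
incurs cost at a rate equal to its weight, and the scheduler wants to keep the
total cost low.

Guarantees for this problem are stated in terms of the spreads $P$, $D$ and $W$
of the processing times, densities and weights. Chekuri, Khanna and
Zhu~\cite{CKZ01} obtained a ratio of $O(\log^2P)$ when $P$ is known, and Bansal
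and Dhamdhere~\cite{BD07} obtained $O(\log W)$. Azar and Touitou~\cite{AT18}
gave one algorithm with ratio $O(\log P)$ and another with ratio $O(\log D)$.
They merged both with the algorithm of~\cite{BD07} to reach
$O(\log\min(P,D,W))$, which is still the best bound known (see~\cite{L26}).

\subsection*{Our Results}

We reprove the three bounds of~\cite{AT18}, using a variant of their combined
algorithm.
\begin{itemize}
\item The algorithm is deterministic, is not told $P$, $D$ or $W$, and is
$18(\log_2\min(P,D,W)+3)$-competitive. In particular, it is
$O(\log P)$-competitive and $O(\log D)$-competitive.
\item The analysis consists of three short lemmas. It uses no earlier result,
not even the $O(\log W)$ bound.
\end{itemize}

\subsection*{Related Work}

The closest proofs are those of~\cite{BD07} and~\cite{AT18}, and the next
subsection lists what we take from them. The only other proof of the
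$O(\log P)$ and $O(\log D)$ bounds that we know is due to Azar, Leonardi and
Touitou~\cite{ALT21}, and it also tolerates inexact processing times. Their
algorithm compares the weight of each density class with that of the heaviest
job. Their analysis bounds the heaviest job by the total weight in the optimum,
and then compares volumes over a two-dimensional table of weight and density
classes. For $O(\log W)$ they use a second algorithm with a different analysis.

A constant ratio is impossible. Bansal and Chan~\cite{BC09} proved this for
deterministic algorithms, and Lindermayr~\cite{L26} for randomized ones.

\subsection*{Our Technique}

\textbf{The inherited framework.} Jobs are stacked in bins, and the machine
serves the top of a bin of highest score. An induction over time, which follows
the jobs that the optimum leaves unfinished at a fixed moment, shows that no
score exceeds the weight of those jobs. This plan is due to Bansal and
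Dhamdhere~\cite{BD07}. With weight bins alone, our algorithm is theirs and our
proof is a rephrasing of theirs. From~\cite{AT18} we take the use of three
types of bins side by side, the stacking order of the processing-time bins, and
the counting of well-processed jobs in Lemma~\ref{lem:weight}.

\medskip\noindent
\textbf{Marked volume.} Most of the work in~\cite{AT18} goes into arrivals. A
new job is inserted into the middle of a stack, and one has to determine how
this shifts the volume lying under a horizontal bar. Each type of bin has its
own notion of volume under a bar and its own two arrival statements
(Lemmas 4.5, 4.8, 6.6, 6.9 and 8.2 of the arXiv version, the last quoted
from~\cite{BD07}).

We instead define the score of an \emph{arbitrary} part of the volume of a bin,
which we think of as marked. In processing-time and density bins, it is the
larger of two quantities: the weight of the heaviest marked job, and the
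fractional weight of the marked volume. Neither is new by itself. Fractional
weight is a standard tool (see~\cite{BLMP06}), and the heaviest job plays a
role in the density score of~\cite{AT18} and in the rule of~\cite{ALT21}. What
matters is that neither depends on positions in the stack. An unmarked arrival
therefore changes nothing, and marking a new job adds at most its weight.
Moreover, neither quantity grows when marks slide down the stack. These facts,
collected in Lemma~\ref{lem:score}, replace all the arrival statements. They
also let all bins share one rounding and one order, and they remove the need
for dummy jobs.

\section{Preliminaries}

\subsection{The Model}

An instance is a finite set $\J$ of jobs. Job $J$ is revealed at its release
time $r(J)\ge0$, together with its processing time (or volume) $p(J)>0$ and its
weight $w(J)>0$. Jobs with equal release times are handled one by one. The
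machine processes one released job at a time, at unit speed, and may preempt.
If $J$ completes at time $c(J)$, the cost of the schedule is
$\sum_{J}w(J)(c(J)-r(J))$.

As in~\cite{AT18}, the density of $J$ is $d(J)=p(J)/w(J)$. The ratios of the
largest to the smallest value of $p$, $d$ and $w$ on $\J$ are $P$, $D$ and $W$,
respectively.

\subsection{Common Definitions}

\begin{defn}
We use the following notation.
\begin{itemize}
\item For a function $f$ on jobs and a set $S$ of jobs,
$f(S)=\sum_{J\in S}f(J)$.
\item $Q(t)$ is the set of jobs that are \emph{alive} (released and unfinished)
in the algorithm at time $t$.
\item $p_t(J)$ is the remaining volume of $J$ if $J\in Q(t)$, and is $0$
otherwise.
\item $Q^*(t)$ and $p^*_t$ are the same objects for a fixed optimal schedule.
\end{itemize}
\end{defn}

Putting idle time to use delays no job, so we may assume that the optimum works
whenever it has a job alive. Our algorithm does the same. The two therefore
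always hold equal volumes:
\begin{equation}\label{eq:volume}
p_t(\J)=p^*_t(\J)\qquad\text{for all }t.
\end{equation}

\begin{obs}\label{obs:local}
The algorithm pays $\int_0^\infty w(Q(t))\,dt$ and the optimum pays
$\int_0^\infty w(Q^*(t))\,dt$. So for $c$-competitiveness it suffices that
$w(Q(t))\le c\cdot w(Q^*(t))$ at all times.
\end{obs}

\section{The $O(\log\min(P,D,W))$-Competitive Algorithm}

Let $\hp(J)$ and $\hw(J)$ be $p(J)$ and $w(J)$ rounded up to the nearest
integral power of $2$, and let $\hd(J)=\hp(J)/\hw(J)$. There are three
\emph{types} of bins: a processing-time bin for each value of $\hp$, a density
bin for each value of $\hd$, and a weight bin for each value of $\hw$. A job
thus fits one bin of each type. It is placed in one of these three when it is
released, and stays there.

The alive jobs of a bin form a \emph{stack}. Jobs with larger $\hw$ lie higher.
Among jobs with equal $\hw$, those with less remaining volume lie higher, and
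further ties are broken by order of arrival. Only top jobs will be processed,
so processing never reorders a stack.

\begin{defn}
A \emph{marking} at time $t$ is a function $u$ on jobs with $0\le u\le p_t$.
For a bin $A$, let $A_u$ be the set of jobs $J$ placed in $A$ that have
$u(J)>0$, and define
\[
\sigma_A(u)=
\begin{cases}
\displaystyle\max\Bigl(\,\max_{J\in A_u}\hw(J),\
  \sum_{J\in A_u}\frac{u(J)}{\hd(J)}\Bigr)
  & \text{if $A$ is a processing-time or density bin,}\\[3ex]
\hw(A_u) & \text{if $A$ is a weight bin,}
\end{cases}
\]
with $\sigma_A(u)=0$ if $A_u$ is empty. The \emph{score} of $A$ at time $t$ is
$\sigma_A(p_t)$.
\end{defn}

The \emph{level} of $A$ is $\lceil\sigma_A(p_t)/q\rceil$, where $q$ is the
least value of $\hw$ among the jobs released so far. Note that the rounded
weight of every released job is a multiple of $q$. We compare levels rather
than scores only so that tied bins do not have to share the machine.

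\begin{algorithm}[h]
\DontPrintSemicolon
\caption{$O(\log\min(P,D,W))$ Competitive}\label{alg:main}
On the release of a job $J$:\;
\Indp
choose whichever of $\hp,\hd,\hw$ takes the fewest distinct values on the jobs
released so far, including $J$, and place $J$ in its bin of that type.\;
\Indm
While some job is alive:\;
\Indp
process the top job of a bin of highest level.\;
\Indm
\end{algorithm}

Ties are broken in a fixed order. Between releases the levels are non-negative
integers that never rise, and the choice of job changes only when a level drops
or a job completes. So the schedule has finitely many preemptions.

\section{Analysis of $O(\log\min(P,D,W))$-Competitive Algorithm}

Our goal is the following bound.

\begin{thm}\label{thm:main}
Algorithm~\ref{alg:main} is $18(\log_2\min(P,D,W)+3)$-competitive.
\end{thm}

Lemma~\ref{lem:score} records three properties of $\sigma_A$.
Lemma~\ref{lem:main} deduces that no score exceeds the rounded weight alive in
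the optimum, and Lemma~\ref{lem:weight} bounds the weight of a bin in terms of
its score.

Call a marking $u$ at time $t$ \emph{settled} if $u(J)>0$ implies
$u(J')=p_t(J')$ for every job $J'$ below $J$ in its stack.

\begin{lem}\label{lem:score}
The functions $\sigma_A$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $u'\le u$, then $\sigma_A(u')\le\sigma_A(u)$.
\item Raising $u(J)$ from $0$ to $p(J)$ raises $\sigma_A(u)$ by at most
$\hw(J)$.
\item For every marking $u$ at time $t$ there is a settled marking $u'$ at time
$t$ with $u'(\J)=u(\J)$ and $\sigma_A(u')\le\sigma_A(u)$ for every bin $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) are immediate from the definition, since
$p(J)/\hd(J)\le\hw(J)$.

For (c), move the marked volume of each bin downwards, so that it fills the
jobs in order from the bottom. In a processing-time or density bin, a lower job
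has no larger $\hw$. It also has no larger $1/\hd$, which is proportional to
$\hw$ in the first case and constant in the second. So neither term of
$\sigma_A$ grows. In a weight bin all rounded weights are equal, and the lowest
jobs have the most remaining volume. Volume that was spread over $\ell$ jobs
therefore fits in the lowest $\ell$ jobs, and again $\sigma_A$ does not grow.
\end{proof}

\begin{lem}\label{lem:main}
For every time $T$ and bin $A$, we have $\sigma_A(p_T)\le\hw(Q^*(T))$.
\end{lem}

\begin{proof}
Let $S=Q^*(T)$, and let $x_t$ be the total rounded weight of the jobs of $S$
released by time $t$. As $t$ advances to $T$, we maintain a marking $u$ at time
$t$ such that
\begin{equation}\tag{$*$}\label{eq:inv}
u(\J)\ge p^*_t(S)\qquad\text{and}\qquad
\sigma_A(u)\le x_t\ \text{ for every bin }A.
\end{equation}
This suffices. At time $T$ we get $u(\J)\ge p^*_T(\J)=p_T(\J)$
by~\eqref{eq:volume}, which forces $u=p_T$, and $x_T=\hw(S)$.

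Until the first release, take $u=0$. There are two kinds of steps after that.

\textbf{A job $J$ is released.} If $J\notin S$, keep $u$, and nothing
in~\eqref{eq:inv} changes. If $J\in S$, set $u(J)=p(J)$. Both sides of the
first inequality grow by $p(J)$. The second is preserved by
Lemma~\ref{lem:score}(b), because $x_t$ grows by $\hw(J)$.

\textbf{Time passes from $t$ to $t'$ with no release.} Write $x=x_t=x_{t'}$.
By Lemma~\ref{lem:score}(c), we may assume that $u$ is settled at time $t$. If
$u\le p_{t'}$, keep $u$. It still satisfies~\eqref{eq:inv}, as
$p^*_{t'}(S)\le p^*_t(S)$.

Otherwise, at some time $s\in[t,t')$ the algorithm processes a job $J$ with
$0<p_s(J)\le u(J)$. This job is then at the top of its bin $B$, and all jobs
below it are fully marked because $u$ is settled. So $p_s\le u$ on $B$, and
Lemma~\ref{lem:score}(a) gives $\sigma_B(p_s)\le\sigma_B(u)\le x$. As $x/q$ is
an integer, the level of $B$ is at most $x/q$. But $B$ has the highest level,
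so \emph{every} bin has score at most $x$ at time $s$, and hence also at time
$t'$. We may therefore mark everything: $u=p_{t'}$ satisfies the second
inequality of~\eqref{eq:inv}, and it satisfies the first by~\eqref{eq:volume}.
\end{proof}

\begin{lem}\label{lem:weight}
At any time $t$, the jobs alive in a processing-time or density bin $A$ have
total rounded weight at most $4\sigma_A(p_t)$.
\end{lem}

\begin{proof}
Following~\cite{AT18}, call an alive job $J$ \emph{well-processed} if
$p_t(J)\le\hp(J)/2$. Every other alive job has $\hw(J)<2p_t(J)/\hd(J)$, so the
other jobs of $A$ contribute at most $2\sigma_A(p_t)$.

Jobs of $A$ with equal $\hw$ have equal $\hp$. A well-processed job therefore
lies above all jobs of $A$ that have the same $\hw$ and are not well-processed,
and none of these is processed until it completes. Since no job is
well-processed on release, the well-processed jobs of $A$ have distinct rounded
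weights. These are powers of $2$, each at most $\sigma_A(p_t)$, so their sum is
at most $2\sigma_A(p_t)$.
\end{proof}

It remains to count the bins.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Count the distinct values that each of $\hp,\hd,\hw$ takes on $\J$, and let $k$
be the smallest of the three counts. These values are powers of $2$ within a
factor of $2$ of $p$, $d$ and $w$, respectively. Hence
\[
k\le\log_2\bigl(4\min(P,D,W)\bigr)+1=\log_2\min(P,D,W)+3.
\]
The last time the algorithm chooses a given type, that type has the fewest
values so far, and thus at most $k$. So at most $k$ bins of each type are ever
used.

The rounded weight alive in a weight bin equals its score. In any other bin it
is at most four times the score, by Lemma~\ref{lem:weight}. Applying
Lemma~\ref{lem:main} to each bin, we obtain at every time $t$
\[
w(Q(t))\le\hw(Q(t))\le(k+4k+4k)\cdot\hw(Q^*(t))\le18k\cdot w(Q^*(t)).
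\]
Observation~\ref{obs:local} finishes the proof.
\end{proof}

\end{document}
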